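\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

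\begin{document}

\title{Nilpotent Isotropy and Degeneracy Loci\\ of Holomorphic Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondal conjectured that, on a Poisson Fano manifold of dimension greater than $2k$, the locus where the rank is at most $2k$ has dimension at least $2k+1$. Beauville proposed the same bound without the Fano hypothesis, provided the locus is nonempty. We prove both statements, in every dimension and for every $k$, for projective Poisson manifolds whose symplectic leaves with nilpotent isotropy Lie algebra are cut out by abelian integrals. Nothing is required of the other leaves. This class contains all holonomic Poisson manifolds and all log symplectic manifolds with log canonical polar divisor. Bondal's conjecture follows for every member of an irreducible family of Poisson Fano manifolds which contains one structure of the latter kind. The main step is the construction of invariant transverse volume forms on leaf closures, from the isotropy Lie algebras and from limits of Lagrangian subvarieties of the cotangent bundle.
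\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the size of the loci along which a holomorphic Poisson structure on a projective manifold drops rank.

The algebraic geometry of Poisson brackets goes back to Bondal \cite{Bondal} and Polishchuk \cite{Pol}. A holomorphic Poisson structure $\pi$ on a manifold $X$ of dimension $n$ gives rise to the degeneracy loci
\[ D_{2k}=\{x\in X \mid \operatorname{rank}\pi_x\le 2k\}. \]
For an arbitrary bivector field, the expected codimension of $D_{2k}$ is $\binom{n-2k}{2}$, so most of these loci ought to be empty. For Poisson structures, examples suggest a completely different behaviour.

\begin{quote}
\textbf{Problem 1.} Let $X$ be projective and let $0\le 2k<n$. Is $\dim D_{2k}\ge 2k+1$ whenever $X$ is Fano? Is it so whenever $D_{2k}$ is nonempty?
\end{quote}

Bondal \cite{Bondal} conjectured in 1993 that the first answer is yes. The second question is Beauville's generalization \cite{Beau}, see also \cite[Section~7]{Druel}. In the Fano case, the bound is known when $2k+2$ is the generic rank (Polishchuk \cite{Pol}, Beauville \cite{Beau}), when $n=2k+4$ (Gualtieri--Pym \cite{GP}), and when $n=2k+5$ (Druel--Pereira--Pym--Touzet \cite{DPPT}). This settles Bondal's conjecture for $n\le5$. Further evidence can be found in \cite{Aza,DPPTflat}. These sharp bounds concern the two largest degeneracy loci. Our results concern all of them.

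The cotangent bundle of $X$ is a holomorphic Lie algebroid (see \cite{LSX}), so each point has an isotropy Lie algebra $\fg_x=\ker\pi_x^\sharp$. Call a symplectic leaf \emph{nilpotent} if its isotropy Lie algebras are nilpotent. Call it \emph{tame} if the symplectic foliation of its Zariski closure is defined, near the leaf, by closed $1$-forms with algebraic coefficients. Algebraic leaves are tame, and so are the transcendental leaves of toric Poisson structures. Our answer to Problem~1 is the following (see Theorem~\ref{thm:main} for a more precise statement).

\begin{thm*}
Let $(X,\pi)$ be a projective Poisson manifold whose nilpotent leaves are tame, and let $0\le 2k<\dim X$. If $X$ is Fano, or if $D_{2k}$ is nonempty, then $\dim D_{2k}\ge 2k+1$.
\end{thm*}

The difficulty in Problem~1 is that one has to descend through Poisson subvarieties which are singular, are not Fano, and carry foliations of arbitrary codimension. Bott's vanishing theorem, which is the tool of \cite{Pol,GP}, applies to such a subvariety only if the modular vector field is tangent to its leaves. The Hodge theoretic argument of \cite{DPPT} does not need this, but it requires a transverse measure invariant under holonomy, and a general foliation has none. We are thus led to:

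\begin{quote}
\textbf{Problem 2.} Which Poisson subvarieties carry an invariant transverse measure?
\end{quote}

We show that it is enough to look at the nilpotent leaves: if these are tame, then the Zariski closure of \emph{every} leaf carries an invariant transverse volume form on a dense open subset (Theorem~\ref{thm:volume}). The conormal space of the foliation at $x$ is a quotient of the radical of $\fg_x$. On the radical, the eigenvalues of the adjoint action define a canonical hermitian form, but this form vanishes on the nilradical. The heart of the paper is the treatment of the nilradical. Modulo commutators, its elements are limits of nilpotent elements attached to leaves of larger dimension, unless $\fg_x$ is itself nilpotent. Tameness can be expressed by means of Lagrangian subvarieties of $T^*X$, and in this form it survives the passage to the limit. The smoothness of $X$ is essential here.

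It remains to see when the hypothesis holds.

\begin{quote}
\textbf{Problem 3.} Find natural classes of Poisson manifolds whose nilpotent leaves are tame.
\end{quote}

We give two. The first consists of the holonomic Poisson manifolds of Pym--Schedler \cite{PS}, whose Poisson cohomology is governed by a holonomic $\mathcal D$-module (Corollary~\ref{cor:holonomic}). The second consists of the generically symplectic structures whose Pfaffian divisor is log canonical (Theorem~\ref{thm:lc}). Log canonicity is an open condition, while the conclusion of Bondal's conjecture is a closed one. The conjecture therefore holds on each irreducible component of the space of Poisson Fano manifolds which contains a log canonical member, however degenerate the other members are (Corollary~\ref{cor:family}). This applies to all the components obtained by deforming normal crossings log symplectic structures as in \cite{MPS}.

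We do not prove the conjectures in full generality. Nilpotent leaves need not be tame (Example~\ref{ex:tame}), and the structures having such leaves remain to be understood.

Here are our conventions. Throughout, $(X,\pi)$ is a connected complex projective Poisson manifold of dimension $n$. Subvarieties are algebraic, and the dimension of a variety is the largest dimension of its components. The Hamiltonian vector field of $f$ is $H_f=\pi^\sharp(df)=\{f,\cdot\}$. A subvariety of $T^*X$ is isotropic if the canonical symplectic form vanishes on its smooth locus, and Lagrangian if moreover it has pure dimension $n$.

\section{Symplectic leaves and isotropy Lie algebras}

\subsection{Definitions}\label{sec:def}

The spaces $\fg_x=\ker\pi^\sharp_x$ are the fibers of a closed subvariety
\[ \KK=\ker\pi^\sharp\subset T^*X. \]
The space $\fg_x$ is conormal to the leaf through $x$, and its Lie bracket is $[d_xf,d_xg]=d_x\{f,g\}$. Thus, if $H_f(x)=0$, then $\ad(d_xf)$ is the restriction to $\fg_x$ of the linear part of $H_f$, acting on $T_x^*X$. We write $\fr_x$ for the radical of $\fg_x$, and
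\[ \fn_x=\{\xi\in\fr_x\mid \ad\xi \text{ is nilpotent}\} \]
for its nilradical.

By a \emph{Hamiltonian transformation} we mean a composition of flows of local holomorphic Hamiltonian vector fields. These transformations act transitively on each leaf. Their cotangent lifts preserve $\KK$ and induce isomorphisms between isotropy Lie algebras. A subset of $T^*X$ preserved by the lifts is called \emph{invariant}.

\begin{defn}
A symplectic leaf is \emph{nilpotent} if $\fg_x$ is a nilpotent Lie algebra for one, hence for every, point $x$ of the leaf.
\end{defn}

A \emph{Poisson subvariety} is a closed subvariety of $X$ which is a union of leaves. Its irreducible components, its singular locus and its intersections with the $D_{2k}$ are again Poisson subvarieties \cite{Pol,GP}.

The following notation will be attached to a leaf $\Lambda$. Its Zariski closure $Y$ is an irreducible Poisson subvariety. By the identity principle, every nonempty open piece of $\Lambda$ is Zariski dense in $Y$. The rank of $\pi$ on $Y$ is at most $\dim\Lambda$, and $\Lambda$ does not meet the singular locus of $Y$. So $\Lambda$ lies in the Zariski open set
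\[ U=\{y\in Y\mid Y \text{ is smooth at } y,\ \operatorname{rank}\pi_y=\dim\Lambda\}, \]
on which the symplectic leaves form a regular foliation $F\subset TU$. We denote its conormal bundle by $N^*\subset T^*U$.

\begin{lem}\label{lem:abelian}
For $y\in U$, the restriction map $\fg_y\to N^*_y$ is surjective and vanishes on $[\fg_y,\fg_y]$.
\end{lem}

\begin{proof}
Surjectivity holds because $\fg_y$ is the annihilator of $F_y$ in $T_y^*X$. If $d_yf,d_yg\in\fg_y$, then $df|_F$ and $dg|_F$ both vanish at $y$. Since $\pi|_U$ is a section of $\wedge^2F$, the function $\{f,g\}|_U$ vanishes to second order at $y$.
\end{proof}

\subsection{Tame leaves}

Let $x\in\Lambda$. A germ at $x$ of a holomorphic $1$-form on $Y$ is \emph{algebraic} if its coefficients, in algebraic local coordinates, are algebraic over the field $\CC(Y)$. Equivalently, the Zariski closure of its graph has dimension $\dim Y$. Let $E_x$ be the vector space of germs at $x$ of closed algebraic $1$-forms on $Y$ which vanish on $F$.

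\begin{lem}\label{lem:eval}
The evaluation map $E_x\to N_x^*$ is injective.
\end{lem}

\begin{proof}
In a foliation chart, $\rho\in E_x$ is pulled back from a transversal. If $\rho(x)=0$, the coefficients of $\rho$ therefore vanish on the plaque through $x$, which is Zariski dense in $Y$. A nonzero algebraic function satisfies a polynomial equation with regular coefficients and nonzero constant term, and this term vanishes wherever the function does. Hence $\rho=0$.
\end{proof}

\begin{defn}
For $x\in\Lambda$, set
\[ \fa_x=\{\xi\in T_x^*X \mid \xi|_{T_xY}=\rho(x) \text{ for some } \rho\in E_x\}. \]
The leaf $\Lambda$ is \emph{tame} if $\fa_x=\fg_x$, that is, if $E_x\to N_x^*$ is onto.
\end{defn}

We shall see in Proposition~\ref{prop:lagr} that tameness does not depend on $x$. Since each point of $X$ lies on a leaf, $\fa_x$ is defined for all $x\in X$. It is a linear subspace, and Lemma~\ref{lem:abelian} gives
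\begin{equation}\label{eq:sandwich}
[\fg_x,\fg_x]\subset\fa_x\subset\fg_x .
\end{equation}
We write $\fa\subset\KK$ for the union of the $\fa_x$.

\begin{ex}\label{ex:tame}
\begin{enumerate}
\item An algebraic leaf, i.e.\ one with $\dim Y=\dim\Lambda$, is tame because $N^*=0$.
\item All leaves of a torus invariant Poisson structure on a toric manifold are tame. Indeed, on each torus orbit they are defined by forms $\sum c_i\,dz_i/z_i$ with constant $c_i$.
\item The pullback to $\PP^3$ of a very general foliation of degree two on $\PP^2$ is the symplectic foliation of a Poisson structure. It has no invariant algebraic surface, by Jouanolou's theorem \cite{Jou}. Its two-dimensional leaves are nilpotent but not tame. Otherwise, a tensor power of a generator of $E_x$ would be a rational section of a power of the conormal bundle $\OO(-4)$, and its divisor would be a nonempty invariant surface.
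\end{enumerate}
\end{ex}

\subsection{Lagrangian subvarieties}

The definition of $\fa_x$ involves the variety $Y$, which depends on $x$ in an irregular way. The next proposition removes $Y$ from it. We use the fact that every subvariety of an isotropic variety is isotropic \cite[Proposition~1.3.30]{CG}.

\begin{prop}\label{prop:lagr}
For $\xi\in T_x^*X$, the following are equivalent:
\begin{enumerate}
\item $\xi\in\fa_x$;
\item $\xi$ lies on a closed Lagrangian subvariety of $T^*X$ contained in $\KK$;
\item $\xi$ lies on a closed invariant isotropic subvariety of $T^*X$ contained in $\KK$.
\end{enumerate}
In particular, $\fa$ is invariant.
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b) Let $\xi|_{T_xY}=\rho(x)$ with $\rho\in E_x$. Consider the covectors $\eta\in T^*_yX$, with $y\in Y$ near $x$, such that $\eta|_{T_yY}=\rho(y)$. They form a submanifold of dimension $n$. It is Lagrangian because $\rho$ is closed, and lies in $\KK$ because $\rho$ vanishes on $F$. Since $\rho$ is algebraic, its Zariski closure still has dimension $n$, and is the required subvariety.

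(b)$\Rightarrow$(c) Up to sign, the cotangent lift of $H_f$ is the symplectic gradient of the function $\eta\mapsto\eta(H_f)$ on $T^*X$. This function vanishes on $\KK$, so its symplectic gradient is tangent to every Lagrangian subvariety contained in $\KK$.

(c)$\Rightarrow$(a) Intersect the given subvariety with $T^*X|_U$, and let $C$ be an irreducible component of the intersection passing through $\xi$. It is isotropic and invariant. Its projection to $U$ therefore contains $\Lambda$, and is dense. Let $\Gamma\subset N^*$ be the closure of the image of $C$ under the restriction map $T^*X|_U\to T^*U$. This map commutes with Hamiltonian transformations and is compatible with the canonical $1$-forms. So $\Gamma$ is an irreducible, invariant, isotropic subvariety of $T^*U$ which dominates $U$. It follows that $\dim\Gamma=\dim U$, and that $\Gamma$ is a finite \'etale cover over a dense Zariski open set $U'\subset U$. Locally over $U'$, it is a union of graphs of closed $1$-forms vanishing on $F$.

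Choose a Hamiltonian transformation $\phi$ with $\phi(x)\in U'$. It carries $\xi|_{T_xY}$ to a point on the graph of one of these forms, say $\rho$. The graph of $\phi^*\rho$ lies in $\Gamma$, by invariance. Hence $\phi^*\rho\in E_x$, and its value at $x$ is $\xi|_{T_xY}$.
\end{proof}

\begin{prop}\label{prop:closed}
Let $V\subset T^*X$ be an irreducible closed subvariety. If $\fa$ contains a dense Zariski open subset of $V$, then it contains $V$.
\end{prop}

\begin{proof}
Using the Hilbert scheme of a projective compactification of $T^*X$, we arrange the irreducible Lagrangian subvarieties contained in $\KK$ into countably many algebraic families. Each family sweeps out a constructible set, and by Proposition~\ref{prop:lagr} these sets cover a dense open subset of $V$. As $\CC$ is uncountable, one of them contains a dense open subset of $V$.

Let $\xi\in V$. Choose a curve in $V$ through $\xi$ which meets this last open subset, and pass to a finite cover. We obtain a smooth curve $B$ with a point $0$, a morphism $t\mapsto\xi_t$ from $B$ to $V$ with $\xi_0=\xi$, and a family of Lagrangian subvarieties $L_t\subset\KK$, for $t\ne0$, with $\xi_t\in L_t$. Let $L\subset\KK\times B$ be the closure of this family. It has pure dimension $n+1$. Its fiber $L_0$ has pure dimension $n$ and contains $\xi$.

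Let $\Omega$ be the symplectic form of $T^*X$, and regard $t$ as a local coordinate at $0$. Then $\Omega\wedge dt=0$ on the smooth locus of the normalization of $L$. Near a general point of any component of the special fiber, the normalization is smooth and $t=u^m$ for some local coordinate $u$. Thus $\Omega\wedge du=0$, so that $\Omega$ vanishes on $\{u=0\}$. Therefore $L_0$ is Lagrangian, and $\xi\in\fa$.
\end{proof}

\section{Nilpotent elements and transverse volume forms}

In this section, $\Lambda$ is a leaf satisfying the following condition:
\begin{equation}\label{eq:H}\tag{$*$}
\begin{gathered}
\text{every nilpotent leaf of dimension greater than $\dim\Lambda$ is tame,}\\
\text{and $\Lambda$ itself is tame if it is nilpotent.}
\end{gathered}
\end{equation}
Note that every leaf of larger dimension then satisfies \eqref{eq:H} as well.

\subsection{Nilpotent elements}

\begin{lem}\label{lem:lie}
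If $\xi\in\fg_x$ and $\ad\xi$ is nilpotent, then $\xi\in[\fg_x,\fg_x]+\fn_x$.
\end{lem}

\begin{proof}
By Levi's theorem, $\xi=\xi_1+\xi_2$ with $\xi_1\in[\fg_x,\fg_x]$ and $\xi_2\in\fr_x$. On each simple subquotient of the adjoint representation, $\xi_2$ acts by a scalar, by Lie's theorem, while $\xi$ and $\xi_1$ have trace zero. The scalars are thus zero, and $\xi_2\in\fn_x$.
\end{proof}

For an integer $d$, let $\mathcal N_{>d}$ be the set of those $\eta\in\KK$ such that $\ad\eta$ is nilpotent and $\pi$ has rank greater than $d$ at the base point of $\eta$. It is a constructible subset of $T^*X$.

\begin{lem}\label{lem:arc}
Suppose that $\pi_x$ has rank $d$ and that $\fg_x$ is not nilpotent. Then every element of $\fn_x$ is congruent, modulo $[\fg_x,\fg_x]$, to an element of the Zariski closure of $\mathcal N_{>d}$.
\end{lem}

\begin{proof}
By Weinstein's splitting theorem \cite{Wei}, the germ of $X$ at $x$ is the product of a symplectic germ of dimension $d$ and a transverse germ whose Poisson tensor $\pi'$ vanishes at the origin. Let $(R,\fm)$ be the completed local ring of the transverse germ. Then $\fg_x=\fm/\fm^2$, and each $R/\fm^j$ is a finite dimensional Poisson algebra.

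\emph{(i) Weights.} Choose $f\in\fm$ such that $\ad(d_xf)$ is not nilpotent, which is possible by Engel's theorem. On $R/\fm^j$, the operator $H_f$ is a derivation of both the product and the bracket, hence so is its semisimple part. Passing to the limit, we obtain a continuous derivation $e$ of the Poisson algebra $R$, and formal coordinates $z_1,\dots,z_m$ with $e(z_i)=\lambda_iz_i$. Say that $h\in R$ has weight $\lambda$ if $e(h)=\lambda h$. Weights add under products and under brackets.

The weight spaces of $\fg_x$ are the generalized eigenspaces of $\ad(d_xf)$. Those of nonzero weight lie in $[\fg_x,\fg_x]$, and the ideal $\fn_x$ is the sum of its weight spaces. So it is enough to show that each $\xi\in\fn_x$ of weight zero lies in the closure of $\mathcal N_{>d}$. Write $\xi=d_xg$, where $g$ is a linear combination of coordinates of weight zero.

\emph{(ii) A line of zeros of $H_g$.} Let $\mu$ be one of the $\lambda_i$ of largest absolute value. Then $\mu\neq0$. Let $A$ be the coordinate subspace on which $z_i=0$ whenever $\lambda_i\ne\mu$. The series $H_g(z_i)=\{g,z_i\}$ has weight $\lambda_i$ and no constant term. A monomial of degree $j\ge1$ occurring in its restriction to $A$ satisfies $j\mu=\lambda_i$, which forces $j=1$ and $\lambda_i=\mu$. Hence $H_g$ is tangent to $A$ and is linear on $A$. Its matrix there is, up to transposition, that of $\ad\xi$ on the weight space of $\mu$, and is nilpotent. Let $v\in A$ be a nonzero vector in its kernel. Then $H_g$ vanishes along the formal arc $\gamma(s)=sv$. We view $\gamma$ as an arc in $X$, constant in the symplectic factor. Then
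\[ \eta(s)=d_{\gamma(s)}g \]
is a formal arc in $\KK$, with $\eta(0)=\xi$.

\emph{(iii) The generic point of the arc.} The entry $\partial\{g,z_i\}/\partial z_j$ of the Jacobian matrix of $H_g$ has weight $\lambda_i-\lambda_j$. The coefficients of the characteristic polynomial of this matrix thus have weight zero, and are constant on $A$. The matrix is nilpotent at the origin, hence along $\gamma$. So $\ad\eta(s)$ is nilpotent over the field $\CC((s))$.

On the other hand, $v$ lies in the generalized eigenspace of the linear part of $H_f$ for the eigenvalue $\mu\ne0$. Therefore $H_f(\gamma(s))$ has a nonzero term of order one in $s$. In particular $\pi'(\gamma(s))\neq0$, and the rank of $\pi(\gamma(s))$ over $\CC((s))$ is greater than $d$.

These two properties do not depend on the coordinates. They say that the $\CC((s))$-point $\eta(s)$ of $T^*X$ belongs to the constructible set $\mathcal N_{>d}$. Its specialization $\xi$ belongs to the closure.
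\end{proof}

\begin{prop}\label{prop:nil}
If $\Lambda$ satisfies \eqref{eq:H}, then $\fn_x\subset\fa_x$ for all $x\in\Lambda$.
\end{prop}

\begin{proof}
We use descending induction on $d=\dim\Lambda$. If $\Lambda$ is nilpotent, it is tame and there is nothing to prove. Suppose it is not. By the induction hypothesis, Lemma~\ref{lem:lie} and Eq.~\eqref{eq:sandwich}, we have $\mathcal N_{>d}\subset\fa$. Being constructible, $\mathcal N_{>d}$ contains a dense open subset of each component of its closure. So this closure lies in $\fa$, by Proposition~\ref{prop:closed}. Lemma~\ref{lem:arc} and Eq.~\eqref{eq:sandwich} now give $\fn_x\subset\fa_x$.
\end{proof}

\subsection{Transverse volume forms}

\begin{defn}
A \emph{transverse volume form} for a regular holomorphic foliation of codimension $q$ is a $(q,q)$-form $\nu$ which, in foliation charts with transverse coordinates $w=(w_1,\dots,w_q)$, reads
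\[ \nu=h(w)\prod_{j=1}^q \sqrt{-1}\,dw_j\wedge d\bar w_j \]
with $h$ continuous and positive.
\end{defn}

This is the same thing as a continuous hermitian metric on $\det N^*$ invariant under local holonomy. A partition of unity and Stokes' theorem on plaques give
\begin{equation}\label{eq:stokes}
\int\nu\wedge d_F\beta=0
\end{equation}
for every smooth, compactly supported form $\beta$ along the leaves, of degree one less than their real dimension. Here $d_F$ is the exterior derivative along the leaves.

\begin{thm}\label{thm:volume}
If $\Lambda$ satisfies \eqref{eq:H}, then $F$ has a transverse volume form on an open subset of $U$ containing every leaf which is Zariski dense in $Y$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:eval} and the invariance of $\fa$, the number $c=\dim E_y$ is the same for all $y\in\Lambda$. Take a basis $(\rho_1,\dots,\rho_c)$ of one of the spaces $E_y$. Over a dense Zariski open set $U'\subset U$, it continues analytically to a finitely valued $c$-tuple of pointwise independent holomorphic $1$-forms. At a point $y\in\Lambda\cap U'$, each branch of this $c$-tuple is a basis of $E_y$. The monodromy therefore acts through a finite group of constant matrices. Consequently the $\rho_i$ span an algebraic subbundle $\mathcal E\subset N^*|_{U'}$, and there is a hermitian metric on $\det\mathcal E$ for which $\rho_1\wedge\dots\wedge\rho_c$ has norm one. Both are invariant under local holonomy, as the $\rho_i$ are closed and vanish on $F$.

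Shrink $U'$ so that the $\fr_y$ and the $\fn_y$ form algebraic vector bundles $\fr$ and $\fn$ on $U'$. Since $\fg_y=[\fg_y,\fg_y]+\fr_y$, Lemma~\ref{lem:abelian} shows that $\fr\to N^*$ is onto. By Proposition~\ref{prop:nil}, the composite $\fn\to N^*/\mathcal E$ vanishes on the Zariski dense set $\Lambda\cap U'$, hence everywhere. We obtain a surjection
\begin{equation}\label{eq:surj}
\fr/\fn\longrightarrow N^*/\mathcal E .
\end{equation}
For $\xi\in\fr_y$, let $\|\xi\|^2$ be the sum of the squared absolute values of the eigenvalues of $\ad\xi$ on $\fg_y$, counted with multiplicity. This is a continuous function on $\fr$. By Lie's theorem the eigenvalues are linear forms on $\fr_y$, so $\|\cdot\|^2$ is a hermitian form with kernel $\fn_y$. Through \eqref{eq:surj}, it induces a continuous quotient metric on $N^*/\mathcal E$. Hamiltonian transformations preserve $\|\cdot\|$ because they induce Lie algebra isomorphisms, and Hamiltonian flows act on $N^*$ by the linear holonomy. So this metric is invariant under local holonomy too.

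We now have an invariant metric on $\det N^*=\det\mathcal E\otimes\det(N^*/\mathcal E)$, that is, a transverse volume form on $U'$. Finally, take a foliation chart of $U$. If a plaque meets $U'$, its intersection with $U'$ is the complement of a proper analytic subset, hence is connected. The density $h$ is then constant on it. Thus the form extends to all plaques meeting $U'$, and these include the plaques of all Zariski dense leaves.
\end{proof}

\section{Degeneracy loci}

In the next two subsections, $Y\subset X$ is an irreducible Poisson subvariety on which $\pi$ has maximal rank $p=2r\ge2$. We put $S=Y\cap D_{p-2}$ and assume that $U=Y\setminus S$ is smooth. As before, $F$ is the symplectic foliation of $U$, and $q=\dim Y-p$ is its codimension. The two lemmas below are essentially known. We prove them in the form that we need.

\subsection{Transverse volume forms and holomorphic forms}

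The first is a variant of results of Druel--Pereira--Pym--Touzet \cite[Sections~3.2 and~4.2]{DPPT}, which extend work of Esteves--Kleiman \cite{EK}.

\begin{lem}\label{lem:hodge}
If $\dim S\le p-2$ and $F$ has a transverse volume form $\nu$ on $U$, then there is a holomorphic $p$-form $\theta$ on $X$ with $\theta(\pi^r)=1$.
\end{lem}

\begin{proof}
For $\theta\in H^0(X,\Omega^p_X)$, the function $\theta(\pi^r)$ is constant. Assume that it is always zero. Embed $X$ in a projective space, with Fubini--Study form $\omega$. Let $\iota$ denote contraction with $\pi^r$. It sends $(p,p)$-forms to $(0,p)$-forms, and commutes with $\delbar$ up to sign. By linear algebra, $\theta\wedge\iota(\omega^p)\wedge\omega^{n-p}$ is a constant multiple of $\theta(\pi^r)\,\omega^n$, so it vanishes for all $\theta$. By Hodge theory, $\iota(\omega^p)$ is $\delbar$-exact.

Choose linear forms $\ell_1,\dots,\ell_{p-1}$ without common zero on $S$. They have a common zero $y$ on $Y$, since $\dim Y\ge p$. Let $\omega_0$ be the form on $X$ whose potential, in homogeneous coordinates $z$, is a regularized maximum of
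\[ \log\sum_i|\ell_i(z)|^2 \qquad\text{and}\qquad \log|z|^2-C, \]
where $C$ is a large constant. It is smooth, closed, semipositive and cohomologous to $\omega$. It equals $\omega$ near $y$. On a neighbourhood $N$ of $S$ in $X$ it is pulled back from $\PP^{p-2}$, so that $\omega_0^p=0$ there. Hence $\nu\wedge\omega_0^p$ has compact support in $U$, and
\begin{equation}\label{eq:positive}
\int_U\nu\wedge\omega_0^p>0 .
\end{equation}

Write $\iota(\omega_0^p)=\delbar u$, where $u$ is a $(0,p-1)$-form on $X$. Then $\delbar u=0$ on $N$. Each of the affine varieties $S\cap\{\ell_i\neq0\}$ has a Stein neighbourhood contained in $N$ \cite{Siu}. The union $N'$ of these $p-1$ Stein open sets contains $S$, and $H^{p-1}(N',\OO)=0$ by Leray's theorem. So $u$ is $\delbar$-exact on $N'$. Using a cutoff function, we may therefore assume that $u$ vanishes near $S$.

Let $\Theta$ be the holomorphic section of $\wedge^pF^*$ dual to $\pi^r$. Along the leaves of $F$, we have
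\[ \omega_0^p=\Theta\wedge\iota(\omega_0^p)=d_F(\Theta\wedge u), \]
and $\Theta\wedge u$ has compact support in $U$. Thus \eqref{eq:stokes} contradicts \eqref{eq:positive}.
\end{proof}

\subsection{Bott's theorem}

The second lemma is the argument of Polishchuk \cite{Pol} and Gualtieri--Pym \cite{GP}, based on \cite{Bott}.

\begin{lem}\label{lem:bott}
If $X$ is Fano and all leaves in $U$ are nilpotent, then $\dim S\ge p-1$.
\end{lem}

\begin{proof}
For a local volume form $\mu$ on $X$, we have $\mathcal L_{H_f}\mu=Z(f)\mu$, where $Z$ is a vector field, the modular vector field of $\mu$. If $d_yf\in\fg_y$, then $Z(f)(y)=\tr\ad(d_yf)$, which is zero for $y\in U$. So on $U$, the value of $\mathcal L_{H_f}\mu$ at a point depends only on the value of $H_f$. The formula $\nabla_{H_f}\mu=\mathcal L_{H_f}\mu$ thus defines a holomorphic connection along $F$ on the line bundle $K_X|_U$. Its first Chern class in $H^1(U,\Omega^1_U)$ then comes from $H^1(U,N^*)$, and the $(q+1)$-st power of this class is zero. If $\dim S\le p-2$, the intersection of $Y$ with $p-1$ general hyperplanes is a compact submanifold of $U$ of dimension $q+1$. This contradicts the ampleness of $K_X^{-1}$.
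\end{proof}

\subsection{The conjectures of Bondal and Beauville}

Our main theorem applies inside any Poisson subvariety $Y_0$. The case $Y_0=X$ gives the statement in the introduction.

\begin{thm}\label{thm:main}
Let $(X,\pi)$ be a projective Poisson manifold, let $k\ge0$, and let $Y_0\subset X$ be a Poisson subvariety of dimension greater than $2k$.
\begin{enumerate}
\item Assume that every nilpotent leaf of dimension at least $2k+2$ is tame. Then either
\begin{equation}\label{eq:bound}
\dim(Y_0\cap D_{2k})\ge 2k+1,
\end{equation}
or there are an integer $r>k$ and a holomorphic $2r$-form $\theta$ on $X$ with $\theta(\pi^r)=1$. In particular, \eqref{eq:bound} holds as soon as $D_{2k}\neq\emptyset$.
\item Assume that $X$ is Fano and that every nilpotent leaf of dimension at least $2k+4$ is tame. Then \eqref{eq:bound} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Among the irreducible Poisson subvarieties of $Y_0$ of dimension greater than $2k$, choose one, $Y$, of smallest dimension. Let $p=2r$ be the maximal rank of $\pi$ on $Y$. If $r\le k$, then $Y\subset D_{2k}$ and \eqref{eq:bound} holds.

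Suppose that $r>k$. By minimality, every proper Poisson subvariety of $Y$ has dimension at most $2k\le p-2$. This applies to $S=Y\cap D_{p-2}$. It also shows that every leaf in $U=Y\setminus S$ is Zariski dense in $Y$. In particular $U$ is smooth, and it is the open set attached in Section~\ref{sec:def} to any of these leaves.

(a) Any leaf in $U$ satisfies \eqref{eq:H}. By Theorem~\ref{thm:volume}, $F$ has a transverse volume form on the whole of $U$, and Lemma~\ref{lem:hodge} provides $\theta$. In this case $\pi^r$ vanishes nowhere on $X$, so $D_{2k}=\emptyset$.

(b) By Lemma~\ref{lem:bott}, some leaf $\Lambda\subset U$ is not nilpotent. Leaves of larger dimension have dimension at least $2k+4$, so $\Lambda$ satisfies \eqref{eq:H}. As in (a), we obtain a nonzero holomorphic $p$-form on $X$. A Fano manifold has no such form, so the case $r>k$ does not occur.
\end{proof}

\begin{rmk}
The hypothesis on leaves in (b) is empty when the generic rank is $2k+2$. When $n=2k+4$, it concerns only an open leaf, which is algebraic. We thus recover the bounds of \cite{Pol,Beau,GP}. We do not recover that of \cite{DPPT}.
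\end{rmk}

\section{Applications}

\subsection{Holonomic Poisson manifolds}

Following \cite{PS}, a Poisson manifold is \emph{holonomic} if the complex of right $\mathcal D_X$-modules $\wedge^\bullet TX\otimes\mathcal D_X$ induced by the differential $[\pi,\cdot]$ has holonomic cohomology. See \cite{PS,MPS,MPSHilb} for examples.

\begin{cor}\label{cor:holonomic}
Let $(X,\pi)$ be a projective Poisson manifold which is holonomic or, more generally, has only countably many nilpotent leaves. Let $0\le 2k<n$. If $X$ is Fano or $D_{2k}\ne\emptyset$, then $\dim D_{2k}\ge2k+1$.
\end{cor}

\begin{proof}
Along a nilpotent leaf the modular vector field annihilates $\fg_x$, as in the proof of Lemma~\ref{lem:bott}, so it is tangent to the leaf. Pym and Schedler \cite{PS} proved that a compact holonomic Poisson manifold has only finitely many leaves to which the modular vector field is tangent. So the first hypothesis implies the second.

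Now let $\Lambda$ be a nilpotent leaf. The points of $U$ with nilpotent isotropy Lie algebra form a Zariski closed subset containing $\Lambda$. Hence all leaves in $U$ are nilpotent. As they are countable in number, $\dim U=\dim\Lambda$. Thus $\Lambda$ is algebraic, hence tame, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
The bound is sharp for every $k$. The Feigin--Odesskii structure $q_{2m+1,1}$ on $\PP^{2m}$ is holonomic \cite{PS}, and for $k<m$ its locus $D_{2k}$ is a secant variety of an elliptic normal curve, of dimension $2k+1$ \cite[Section~8]{GP}.
\end{rmk}

\subsection{Log canonical Pfaffian divisors}

Suppose that $\pi$ is generically symplectic. Its \emph{Pfaffian divisor} $\Delta$ is the zero divisor of the anticanonical section $\pi^{n/2}$. The pair $(X,\Delta)$ is log canonical, for instance, when $\Delta$ is reduced with normal crossings.

\begin{thm}\label{thm:lc}
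Let $(X,\pi)$ be a generically symplectic projective Poisson manifold such that $(X,\Delta)$ is log canonical. Then every symplectic leaf is tame. Consequently, for $0\le 2k<n$, we have $\dim D_{2k}\ge2k+1$ if $X$ is Fano or $D_{2k}\neq\emptyset$.
\end{thm}

\begin{proof}
Let $\sigma$ be the symplectic form on $X\setminus\Delta$, normalized by $\iota_{H_f}\sigma=df$. The divisor $\Delta$ is reduced, so $\sigma$ has simple poles along it. These poles are logarithmic because $\sigma$ is closed.

Let $b:W\to X$ be the canonical log resolution of $(X,\Delta)$ \cite{BM}. It is a composition of blow-ups with smooth centers lying over $\Delta$, and it commutes with local analytic isomorphisms preserving $\Delta$. Hamiltonian flows thus lift to each of the blow-ups. On $W$, they preserve the components of the simple normal crossings divisor $E=b^{-1}(\Delta)_{\mathrm{red}}$. Since $(X,\Delta)$ is log canonical, the sheaf $b_*\Omega^2_W(\log E)$ is reflexive \cite[Theorem~1.5]{GKKP}. Hence $b^*\sigma$ is a closed section of $\Omega^2_W(\log E)$.

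Let $x\in\Delta$ and $\xi=d_xg\in\fg_x$. We must show that $\xi\in\fa_x$. The lift $\widetilde H_g$ of $H_g$ has a zero $w\in b^{-1}(x)$. Indeed, the fiber of each blow-up over a zero is a projective space, possibly a point, to which the lifted field is tangent. Choose coordinates $(z_1,\dots,z_m,y)$ at $w$ with $E=\{z_1\cdots z_m=0\}$, and let $P$ be the stratum of $E$ through $w$, given locally by $z=0$. As a section of $T_W(-\log E)$, the field $\widetilde H_g$ takes at $w$ a value
\[ \varepsilon=\sum_{i=1}^m c_i\,z_i\frac{\partial}{\partial z_i},\qquad c_i\in\CC. \]
With these constants, the same formula defines a section $\varepsilon$ of $T_W(-\log E)|_P$, which does not depend on the coordinates. Write
\[ b^*\sigma=\sum_{i<j}B_{ij}\frac{dz_i}{z_i}\wedge\frac{dz_j}{z_j}+\sum_i\frac{dz_i}{z_i}\wedge\beta_i+\beta, \]
where $\beta_i$ and $\beta$ involve only the differentials $dy$. As $b^*\sigma$ is closed, the functions $B_{ij}|_P$ are constant and the forms $\beta_i|_P$ are closed. So the section $\rho=\iota_\varepsilon b^*\sigma$ of $\Omega^1_W(\log E)|_P$ has constant residues. At $w$ it agrees with $b^*dg$, which has no residues. Therefore $\rho$ is a regular closed $1$-form on $P$, equal to $\sum c_i\beta_i|_P$ in the chart, and $\rho(w)=b^*\xi|_{T_wP}$. By construction, $\rho$ is preserved by the lifted Hamiltonian flows.

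Consider the variety of pairs $(w',\eta)$ with
\[ w'\in P,\qquad \eta\in T^*_{b(w')}X,\qquad b^*\eta|_{T_{w'}P}=\rho(w'). \]
The canonical $1$-form of $T^*X$ pulls back on it to the closed form $\rho$. The closure of its image in $T^*X$ is therefore isotropic. It is also invariant, and it contains $\xi$. Intersecting with $\KK$ and applying Proposition~\ref{prop:lagr}, we get $\xi\in\fa_x$. So all leaves in $\Delta$ are tame. The open leaf is tame as well, and the last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Families of Poisson Fano manifolds}

\begin{cor}\label{cor:family}
Let $(X_t,\pi_t)_{t\in T}$ be a smooth projective family of Poisson Fano manifolds over an irreducible variety $T$. Suppose that one member is generically symplectic with log canonical Pfaffian divisor. Then Bondal's conjecture holds for every member: $\dim D_{2k}(\pi_t)\ge 2k+1$ for all $t\in T$ and all $0\le2k<n$.
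\end{cor}

\begin{proof}
The members which are generically symplectic form a Zariski open subset of $T$, over which the Pfaffian divisors form a relative divisor. By the semicontinuity of the log canonical threshold \cite[Section~9.5.D]{Laz}, those with log canonical Pfaffian divisor form a Zariski open subset too, which is dense by assumption. On it, Theorem~\ref{thm:lc} gives the bound. The loci $D_{2k}(\pi_t)$ are the fibers of a proper morphism to $T$. So the set of $t$ for which their dimension is at least $2k+1$ is closed, and it must be all of $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aza}
D.~Aza, \emph{A note on Bondal's conjecture}, (2026), arXiv:2604.07217.

\bibitem{Beau}
A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, Complex and differential geometry, Springer Proc. Math., vol.~8, Springer, 2011, 49--63.

\bibitem{BM}
E.~Bierstone and P.~D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

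\bibitem{Bondal}
A.~Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, Preprint no.~67, Max-Planck-Institut f\"ur Mathematik, Bonn, 1993.

\bibitem{Bott}
R.~Bott, \emph{On a topological obstruction to integrability}, Global Analysis, Proc. Sympos. Pure Math., vol.~16, Amer. Math. Soc., 1970, 127--131.

\bibitem{CG}
N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{Druel}
S.~Druel, \emph{Some remarks on regular foliations with numerically trivial canonical class}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Art.~4.

\bibitem{DPPTflat}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet, \emph{Numerically flat foliations and holomorphic Poisson geometry}, (2024), arXiv:2411.08806.

\bibitem{DPPT}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet, \emph{Bondal's conjecture in dimension five}, (2026), arXiv:2606.03424.

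\bibitem{EK}
E.~Esteves and S.~Kleiman, \emph{Bounding solutions of Pfaff equations}, Comm. Algebra \textbf{31} (2003), 3771--3793.

\bibitem{GKKP}
D.~Greb, S.~Kebekus, S.~J. Kov\'acs, and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{114} (2011), 87--169.

\bibitem{GP}
M.~Gualtieri and B.~Pym, \emph{Poisson modules and degeneracy loci}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 627--654.

\bibitem{Jou}
J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math., vol.~708, Springer, 1979.

\bibitem{LSX}
C.~Laurent-Gengoux, M.~Sti\'enon, and P.~Xu, \emph{Holomorphic Poisson manifolds and holomorphic Lie algebroids}, Int. Math. Res. Not. (2008), arXiv:0707.4253.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{MPS}
M.~Matviichuk, B.~Pym, and T.~Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, (2020), arXiv:2010.08692.

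\bibitem{MPSHilb}
M.~Matviichuk, B.~Pym, and T.~Schedler, \emph{Holonomic Poisson geometry of Hilbert schemes}, (2022), arXiv:2212.14763.

\bibitem{Pol}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. (New York) \textbf{84} (1997), 1413--1444.

\bibitem{PS}
B.~Pym and T.~Schedler, \emph{Holonomic Poisson manifolds and deformations of elliptic algebras}, (2017), arXiv:1707.06035.

\bibitem{Siu}
Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\bibitem{Wei}
A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\end{thebibliography}
\end{document}
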